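\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dirac}{\boldsymbol{\delta}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the inelasticity of collisions between three-dimensional Gross-Pitaevskii travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no finite energy solution to the three-dimensional Gross-Pitaevskii equation is asymptotic in both time directions, with an error $o(t^{-2})$, to a superposition of several subsonic travelling waves with distinct velocities. Nothing is assumed on the number, the size, the symmetries or the stability of the waves.
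\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

The Gross-Pitaevskii equation
\begin{equation}
\tag{GP}\label{GP}
i \partial_t \Psi = \Delta \Psi + \Psi (1 - |\Psi|^2) \quad \text{on } \R \times \R^N
\end{equation}
is the standard description of a weakly interacting Bose condensate. Its flow preserves the energy
$$E(\Psi) = \frac12 \int |\nabla \Psi|^2 + \frac14 \int (1 - |\Psi|^2)^2.$$
Small disturbances of the state $\Psi = 1$ are sound waves, which move at least at the speed $\sqrt2$. The equation also carries localized travelling waves $\Psi(t,x) = u(x - vt)$, whose profiles solve
\begin{equation}
\tag{TW}\label{TW}
i v \cdot \nabla u + \Delta u + u (1 - |u|^2) = 0.
\end{equation}
They were computed by Jones and Roberts \cite{JR}. Their existence \cite{BOS,BGS2,Ma,GLQW}, the stability of the minimizing ones \cite{CM2}, and their transonic limit \cite{BGS,CM1} have since been established. This paper is concerned with what happens when several of them meet.

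In dimension one, \eqref{GP} is integrable and its solitons cross without emitting any sound \cite{ZS}. In dimension two, B\'ethuel, Gravejat and Saut \cite{BGS} showed that minimizing travelling waves of small momentum converge, after rescaling, to ground states of the Kadomtsev-Petviashvili equation (KP I). These are the lumps \cite{LWY}, which again collide elastically \cite{MZ}. One is thus led to ask whether \eqref{GP} itself allows elastic collisions in higher dimensions. Three-dimensional simulations show an emission of sound \cite{KL,LW}, but we know of no rigorous result on this question for $N \geq 2$.

From now on $N = 3$. Up to a constant phase, any map of finite energy belongs to
$$\boE = \big\{ u \in 1 + L^6(\R^3) : \nabla u \in L^2(\R^3), \ 1 - |u|^2 \in L^2(\R^3) \big\},$$
which we endow with the distance
$$d(u, \tilde u) = \| \nabla u - \nabla \tilde u \|_{L^2} + \big\| |u|^2 - |\tilde u|^2 \big\|_{L^2}.$$
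Each initial datum in $\boE$ gives rise to a unique solution $\Psi \in C(\R, \boE)$ (see \cite{Ge}). By a \emph{travelling wave} we mean a non-constant solution $u \in \boE$ to \eqref{TW} with $|v| < \sqrt2$. Depending on the velocity, the known ones include vortex rings and rarefaction pulses.

\begin{theorem}[\cite{Ma,Gr1}]
\label{known}
i) There is a travelling wave of velocity $v$ whenever $0 < |v| < \sqrt2$.\\
ii) Any travelling wave $u$ is smooth and satisfies
$$|u - 1| \leq \frac{C}{(1 + |x|)^2}, \qquad |\nabla u| + \big| 1 - |u|^2 \big| \leq \frac{C}{(1 + |x|)^3}.$$
\end{theorem}

Since travelling waves tend to $1$ at infinity, they are superposed by multiplication. We say that a solution $\Psi \in C(\R, \boE)$ to \eqref{GP} is a \emph{pure multi-soliton} if the following holds for each sign $\pm$. There exist travelling waves $u_1^\pm, \ldots, u_{K_\pm}^\pm$ with pairwise distinct velocities $v_j^\pm$, and points $x_j(t)$ with $x_j(t)/t \to v_j^\pm$, such that
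\begin{equation}
\label{defect}
\delta(t) \equiv d \Big( \Psi(t), \prod_{j = 1}^{K_\pm} u_j^\pm \big( \cdot - x_j(t) \big) \Big) \to 0, \quad \text{as } t \to \pm \infty.
\end{equation}
The incoming and outgoing waves are a priori unrelated. The definition therefore covers crossing, deflection, fusion and fission, provided that no sound is left over. Our main result is

\begin{theorem}
\label{main}
Let $\Psi$ be a pure multi-soliton of \eqref{GP} on $\R^3$ such that $\delta(t) = o(t^{-2})$, as $t \to \pm \infty$. Then $K_+ = K_- \leq 1$.
\end{theorem}

For most configurations of velocities, a slower convergence is already impossible.

\begin{prop}
\label{oblique}
Let $\Psi$ be a pure multi-soliton such that
\begin{equation}
\label{rate}
\delta(t) = O(|t|^{-\gamma}) \quad \text{for some } \gamma > \tfrac32.
\end{equation}
Then all the velocities $v_j^\pm$ lie on a single line through the origin.
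\end{prop}

\begin{remark}
The product $\prod_j u_j(x - v_j t)$ solves \eqref{GP} up to an error $O(|t|^{-3})$ in $L^2$ (see \eqref{eqR} below). For non-degenerate waves, one therefore expects $\delta(t) = O(|t|^{-3})$, and Theorem \ref{main} leaves a margin of almost one power of $t$. We have not been able to dispense with a rate altogether. In particular, we do not exclude pure multi-solitons which converge anomalously slowly, and we give no lower bound on the radiated energy. We do not address either the construction of solutions satisfying \eqref{defect} in one time direction.
\end{remark}

\begin{remark}
Inelasticity was first proved for generalized Korteweg-de Vries equations (see \cite{MM1,Mu,MM2}, and \cite{quartic} for recent progress). The closest results to ours are those of Martel and Merle \cite{MM3,MM4} on the five-dimensional energy-critical wave equation. There too, the radiation is produced by the algebraic tails of the solitons. Their proof constructs a multi-soliton made of ground states, and detects the radiation through channels of energy. It needs a non-vanishing condition on the parameters, but no assumption in the opposite time direction. For \eqref{GP}, the speed of propagation is infinite, the waves are not explicit, and their linearized operators are not understood in general. Our argument uses no spectral information and has no exceptional parameters.
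\end{remark}

\begin{remark}
We make no claim in dimension two. The obstruction behind Proposition \ref{oblique} is located at a non-zero complex sound frequency which is stationary in the frames of two different waves. Such a frequency exists only if $N \geq 3$, in agreement with the elastic collisions of (KP I) lumps.
\end{remark}

\subsection{Main ingredients of the proofs}

To a map $u$ we associate the quantities
$$\eta = 1 - |u|^2, \quad m = \Im (\bar u \nabla u), \quad G = \big( \langle \partial_a u, \partial_b u \rangle \big)_{1 \leq a, b \leq 3}, \quad M = 4 G + \eta^2 I,$$
where $\langle z, z' \rangle = \Re (z \bar z')$. For solutions to \eqref{GP}, they obey
\begin{equation}
\label{lighthill}
\partial_t^2 \eta - 2 \Delta \eta + \Delta^2 \eta = - \div \div M.
\end{equation}
This is a version of Lighthill's acoustic analogy \cite{Li}, and the time-dependent counterpart of the convolution equations of \cite{Gr1,BGS}. It remains valid across vortices. For a long wave moving along $e_1$, one has $M_{11} \approx 3 \eta^2$, which is the quadratic term of (KP I). The same factor $3$ will appear in front of our obstruction.

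Set $\omega(\xi) = |\xi| \sqrt{2 + |\xi|^2}$. The absence of radiation is expressed by

\begin{lemma}
\label{silent}
Let $\Psi$ be a pure multi-soliton, $h \in C_c^\infty(\R^3 \setminus \{ 0 \})$, and $f = \int h(\xi) e^{i (\omega(\xi) t - \xi \cdot x)} d\xi$. Then
\begin{equation}
\label{orth}
\int_\R \int_{\R^3} M(\Psi) : D^2 f \, dx \, dt = 0.
\end{equation}
\end{lemma}

Here and below, $D^k$ stands for derivatives in $x$ only. We apply \eqref{orth} to waves $f$ of wavelength $\lambda \to + \infty$. A travelling wave of energy $E$, velocity $v$ and momentum $p = \frac12 \int \langle i \nabla u, u - 1 \rangle$ is then seen mainly through its dipolar tail. The strength of this tail is the positive number
\begin{equation}
\label{charge}
\ga = E + \frac{4 \, v \cdot p}{|v|^2}.
\end{equation}
The leading order in $\lambda$ is an analogue of Weinberg's soft emission formula \cite{We}. It gives

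\begin{lemma}
\label{memory}
Let $\Psi$ be a pure multi-soliton satisfying \eqref{rate}. Then $K_+ = K_- \equiv K$ and, after relabelling, $v_j^+ = v_j^- \equiv v_j$ and $\ga_j^+ = \ga_j^- \equiv \ga_j$ for any $j$.
\end{lemma}

The interactions between the waves appear three orders further in $\lambda^{-1}$. They are of two kinds: the tails overlap, and each core is deformed by the tails of the other waves. For Proposition \ref{oblique}, we choose $f$ vanishing to high order along all the trajectories, so that the cores become invisible. What remains is an explicit function of the frequency, and we show by analytic continuation that it cannot vanish.

When the velocities are parallel, as in a head-on collision, this function does vanish, and the deformation of the cores has to be taken into account. For suitable $f$, only one linear functional of the deformation matters. It is computed from momentum and virial identities, without inverting any linearized operator. This leads to

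\begin{prop}
\label{balance}
Let $\Psi$ be as in Theorem \ref{main}, with $v_j = c_j e_1$ for any $j$. Set $c_{jl} = c_j - c_l$ and $\theta_j = \big( E(u_j^+) + E(u_j^-) \big)/(2 \ga_j c_j^2)$. Then, for any $j$,
\begin{equation}
\label{eqbalance}
\sum_{l \neq j} \frac{\ga_l c_l \big( 3 - \theta_j c_{jl}^2 \big)}{c_{jl} |c_{jl}|^3} = 0.
\end{equation}
\end{prop}

The Pohozaev identities imply that $0 < \theta_j < 1/(2 + c_j^2)$. For subsonic speeds, this turns out to be incompatible with \eqref{eqbalance} as soon as $K \geq 2$.

\subsection{Plan of the paper}

Sections \ref{secTW} and \ref{secMS} collect what we need on travelling waves and on pure multi-solitons. Identity \eqref{orth} is expanded in Section \ref{secSlow}, and the kernels describing the overlap of the tails are computed in Section \ref{secKer}. Proposition \ref{oblique} is proved in Section \ref{secObl}. Proposition \ref{balance} and Theorem \ref{main} are proved in Section \ref{secPar}. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\Psi$ and on the test functions, but never on $t$, $x$ or $\lambda$.

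\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{prop}{section}

\section{Some properties of travelling waves}
\label{secTW}

In this section, $u$ is a travelling wave of velocity $v$, energy $E$ and momentum $p$. We set
$$P = v \cdot p, \quad V = \frac14 \int \eta^2, \quad \tilde m = \langle i \nabla u, u - 1 \rangle, \quad J_{ab} = \langle i \partial_a u, \partial_b u \rangle, \quad \rho = 1 + |x|.$$
By Theorem \ref{known} and interior estimates for the linear elliptic system satisfied by $\nabla u$, all the derivatives of $u$ are $O(\rho^{-3})$. Hence $M = O(\rho^{-6})$ and $\tilde m = O(\rho^{-5})$, together with all their derivatives.

\subsection{Integral identities}

The following relations are classical (see e.g. \cite{JR,BGS2}).

\begin{lemma}
\label{poho}
We have $v \neq 0$, the vector $p$ is a multiple of $v$, and
$$\int J_{ab} = 0, \qquad \int x J_{ab} = p_b e_a - p_a e_b,$$
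$$\int G = (E - P) I + v \otimes p, \qquad V = P - \frac{E}{2}, \qquad \int M = 2 E I + 4 v \otimes p.$$
In particular, $0 < E < 2 P$.
\end{lemma}

\begin{proof}
The first line follows from $2 J_{ab} = \partial_b \tilde m_a - \partial_a \tilde m_b$. Multiplying \eqref{TW} by $x_a \partial_b u$ then gives the formula for $\int G$. Its trace gives $V$, and the formula for $\int M$ follows. Thus $P = V + E/2 > 0$ and $v \neq 0$. The symmetry of $G$ shows that $p$ is parallel to $v$. Finally, $V > 0$, since otherwise $|u| = 1$, so that $J = 0$ and $p = 0$.
\end{proof}

\subsection{The far field}

Let $\Gamma$ be the function with Fourier transform $1/Q_v$, where $Q_v(\xi) = 2 |\xi|^2 - (v \cdot \xi)^2$. With $\ga$ as in \eqref{charge}, we introduce the distributions
$$\varphi = - \ga \, v \cdot \nabla \Gamma, \qquad N = v \cdot \nabla \varphi.$$
If $v = c e_1$, then $\Gamma = \frac{1}{8 \pi} \big( x_1^2 + (1 - \frac{c^2}{2}) |x_\perp|^2 \big)^{-1/2}$, so that
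\begin{equation}
\label{axis}
N(x_1 e_1) = - \frac{\ga c^2}{4 \pi |x_1|^3}.
\end{equation}
The asymptotics of travelling waves are due to Gravejat \cite{Gr2}. We need them in a form which keeps track of the Dirac mass $\Dirac$ at the origin. For any function $w$, we write $w^\lambda = \lambda^3 w(\lambda \, \cdot)$.

\begin{lemma}
\label{far}
i) We have $|\partial^\beta \eta| + |\partial^\beta m| \lesssim \rho^{-3 - |\beta|}$ for $|\beta| \leq 2$, and $|D^2 u| + |\nabla \Re u| \lesssim \rho^{-4}$.\\
ii) As $\lambda \to + \infty$, we have, in the sense of distributions and in $C^1_{\rm loc}(\R^3 \setminus \{ 0 \})$,
$$\eta^\lambda \to N + E \Dirac, \qquad m^\lambda \to \nabla \varphi - 2 p \Dirac.$$
Moreover, $\lambda^6 M(\lambda x) \to 4 \nabla \varphi \otimes \nabla \varphi + N^2 I$ for $x \neq 0$.\\
iii) If $\psi$ is supported in $B(0, r)$, then, uniformly in $r$ and $\lambda$,
$$\Big| \int \eta^\lambda \psi \Big| + \Big| \int m^\lambda \psi \Big| \lesssim \| \psi \|_{L^\infty} + r \| \nabla \psi \|_{L^\infty}.$$
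\end{lemma}

\begin{proof}
We use \eqref{lighthill}, which is proved in Subsection \ref{secAc}, and the relations $2 \div m = v \cdot \nabla \eta$ and $m + \tilde m = \nabla \Im u$. They give
$$\widehat \eta = \frac{\xi \cdot \widehat M \xi}{|\xi|^4 + Q_v}, \qquad \widehat m = \frac{\xi \otimes \xi}{|\xi|^2} \Big( \frac{v}{2} \widehat \eta + \widehat{\tilde m} \Big) - \widehat{\tilde m}.$$
Hence $\eta$ and $m$ are obtained from $M$ and $\tilde m$ through multipliers whose derivatives of order $k$ are $O(|\xi|^{-k})$. Away from the origin, the derivatives of order $k$ of the corresponding kernels are $O(|x|^{-3-k})$. To estimate $\eta$ and $m$ at a point $x$, we split the sources with a cut-off of unit size around $x$. The local part is $O(\rho^{-5})$ by the Sobolev embedding. The remainder is bounded by $\rho^{-3 - |\beta|} \star \rho^{-5} \lesssim \rho^{-3 - |\beta|}$. The last bounds in i) follow from $\bar u \nabla u = i m - \frac12 \nabla \eta$ and $2 \Re u = 2 - \eta - |u - 1|^2$.

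The functions $\widehat \eta$ and $\widehat m$ are bounded. By Lemma \ref{poho},
$$\widehat \eta \Big( \frac{\xi}{\lambda} \Big) \to E + \ga \frac{(v \cdot \xi)^2}{Q_v}, \qquad \widehat m \Big( \frac{\xi}{\lambda} \Big) \to \ga \frac{(v \cdot \xi) \xi}{Q_v} - 2 p.$$
Together with i) and the Ascoli theorem, this gives ii). For iii), write $\psi = \psi(0) \chi(\cdot/r) + \tilde \psi$, where $\chi \in C_c^\infty(B(0,1))$ and $\chi(0) = 1$. The first term is handled by the Plancherel formula. For the second, use $|\eta^\lambda| + |m^\lambda| \lesssim |x|^{-3}$ and $\tilde \psi(0) = 0$.
\end{proof}

\section{Some properties of pure multi-solitons}
\label{secMS}

\subsection{The acoustic equation}
\label{secAc}

Any solution $\Psi \in C(\R, \boE)$ satisfies, in the sense of distributions,
\begin{equation}
\label{hydro}
\partial_t \eta = - 2 \div m, \qquad 2 \partial_t m = \div M - 2 \nabla \eta + \nabla \Delta \eta.
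\end{equation}
Indeed, for a smooth solution to $i \partial_t \Psi = \Delta \Psi + F$, one computes $\partial_t \eta = - 2 \div m - 2 \Im (\bar \Psi F)$ and
$$\partial_t m = 2 \div G + \tfrac12 \nabla \Delta \eta + 2 \langle F, \nabla \Psi \rangle - \nabla \langle F, \Psi \rangle.$$
Since $F = \eta \Psi$ belongs to $C(\R, L^2_{\rm loc})$, these identities extend to our solutions by mollification, and they give \eqref{hydro}. Equation \eqref{lighthill} follows.

\begin{proof}[Proof of Lemma \ref{silent}]
The function $f$ solves the homogeneous version of \eqref{lighthill}. Its derivatives are bounded in $L^2$, and are $O(|t|^{-3/2})$ in $L^\infty$ by stationary phase. Hence the integral in \eqref{orth} converges absolutely, and
$$\frac{d}{dt} \int \big( 2 m \cdot \nabla f - \eta \, \partial_t f \big) = - \int M : D^2 f.$$
By \eqref{defect} and Theorem \ref{known}, each of $\eta$ and $m$ is the sum of a term bounded in $L^{3/2}$ and a term tending to $0$ in $L^2$, as $t \to \pm \infty$. Since the derivatives of $f$ tend to $0$ in $L^3$, the integral on the left tends to $0$.
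\end{proof}

\subsection{Choice of the centres}

In the rest of the paper, $\Psi$ is a pure multi-soliton which satisfies \eqref{rate}, with $\frac32 < \gamma \leq 2$. We omit the exponent $\pm$, which is always the sign of $t$. We write $u_j$, $\eta_j$, $m_j$, $G_j$, $M_j$ for the quantities attached to the $j$-th wave, translated by $x_j(t)$, and we set
$$R = \prod_j u_j, \quad W_j = \prod_{l \neq j} u_l, \quad \eps = \Psi - R, \quad \zeta = \eta(\Psi) - \eta(R), \quad e = |\nabla \eps|^2 + \zeta^2.$$
Thus $\| \eps \|_{L^6} + \| \sqrt e \|_{L^2} \lesssim \delta$. When the centres are differentiable,
\begin{equation}
\label{eqR}
\begin{split}
\Delta R + \eta(R) R - i \partial_t R & = i \sum_j W_j (x_j' - v_j) \cdot \nabla u_j + \boI,\\
\boI & \equiv \sum_{j \neq l} \nabla u_j \cdot \nabla u_l \prod_{n \neq j, l} u_n + \Big( \eta(R) - \sum_j \eta_j \Big) R,
\end{split}
\end{equation}
so that
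\begin{equation}
\label{eqeps}
i \partial_t \eps = \Delta \eps + \eta(R) \eps + \zeta \Psi + i \sum_j W_j (x_j' - v_j) \cdot \nabla u_j + \boI.
\end{equation}

We fix the centres by the usual modulation argument. A travelling wave is not invariant in any direction, so that the matrices $\int \chi \, G(u_j^\pm)$ are invertible for a suitable $\chi \in C_c^\infty(\R^3)$. For $|t|$ large, the implicit function theorem allows us to move the centres by $O(\delta)$ in such a way that
$$\int \chi(\cdot - x_j) \langle \eps, \nabla u_j \rangle = 0 \quad \text{for any } j.$$
This multiplies $\delta$ at most by a constant. Any two systems of centres satisfying \eqref{defect} differ by $o(1)$. By local uniqueness, and since $\Psi \in C^1(\R, H^{-1}_{\rm loc})$, the new centres are therefore of class $C^1$. Differentiating the orthogonality conditions and using \eqref{eqeps}, we obtain
\begin{equation}
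\label{modul}
|x_j' - v_j| \lesssim \delta(t) + |t|^{-3}.
\end{equation}
Hence $x_j(t) - v_j t$ has limits at $\pm \infty$, which we absorb into the profiles $u_j^\pm$. The function $z_j(t) = x_j(t) - v_j t$ then tends to $0$, and it is $o(1/t)$ when $\delta = o(t^{-2})$. On the remaining bounded interval of time, we set $z_j = 0$. We will use the weights
$$\rho_0 = 1 + |t| + |x|, \qquad \rho_j = 1 + |x - v_j t|,$$
which satisfy $\rho_j \lesssim \rho_0 \lesssim \max(\rho_j, \rho_l)$ for $j \neq l$.

\subsection{Decay in space}

Assumption \eqref{rate} says nothing for bounded times. The next lemma fills this gap. Its proof relies on a decomposition into incoming and outgoing waves, in the spirit of Enss \cite{En}.

\begin{lemma}
\label{exterior}
We have $Y(r) \equiv \sup_t \| \sqrt{e(t)} \|_{L^2(|x| > r)} \lesssim r^{-3/2}$ for $r \geq 1$.
\end{lemma}

\begin{proof}
Since $\Psi \in C(\R, \boE)$ and $\delta \to 0$, we know that $Y(r) \to 0$. By iteration, it is enough to show that
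\begin{equation}
\label{iter}
Y(r) \lesssim \Xi \equiv r^{-3/2} + o(1) \, Y(r/8), \quad \text{as } r \to + \infty.
\end{equation}
Let $T = r^{3/(2 \gamma)}$, and notice that the exponent is less than $1$. The times $|t| \geq T$ are covered by \eqref{rate}. For $|t| \leq T$, the energy of $R$ in $\{ |x| > r/8 \}$ is $O(r^{-3})$. Writing $\Psi = 1 + w$ and $\eta = \eta(\Psi)$, we thus have to bound $\nabla w$ and $\eta$ by $C \Xi$ in $L^2(|x| > r)$. For the same reason, the function $n(t) = \| (\nabla w, \eta) \|_{L^2(|x| > r/8)}$ satisfies
$$n(t) \lesssim \min \big( Y(r/8), (1 + |t|)^{-\gamma} \big) + r^{-3/2}.$$
Hence $n(\pm T) \lesssim r^{-3/2}$ and $\| n^2 \|_{L^q(-T, T)} \lesssim \Xi$ for $1 \leq q \leq \infty$. We also have $\| w \|_{L^6(|x| > r/8)} \lesssim n$ by the Sobolev inequality outside a ball. Let $\chi \in C_c^\infty(\R^3)$ be radial and equal to $1$ near the origin.

\emph{Low frequencies.} We view \eqref{hydro} as a linear system for $(\eta, m)$ with source $\frac12 \div M$. On the support of $\chi$, the symbol of its propagator is bounded uniformly in time. It is smooth, and its derivatives of order $k$ are $O(T^{k+2})$ for times at most $2 T$. After multiplication by $\chi$, its kernel is therefore $O(|x|^{-k})$ on $\{ |x| \geq r/2 \}$, for any $k$. We write the Duhamel formula from time $-T$. The data and sources located in $B(0, r/8)$ contribute $O(r^{-2})$. For the other ones, we use that $\chi(D)$ maps $L^1 + L^2$ into $L^2$. This gives
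$$\| \chi(D) (\eta, \nabla \eta, m)(t) \|_{L^2(|x| > r)} \lesssim r^{-2} + n(-T) + \| n^2 \|_{L^1} \lesssim \Xi.$$

\emph{High frequencies.} We have $i \partial_t w = \Delta w - 2 \Re w + F$, with $|\nabla F| \lesssim (|w| + |w|^2) |\nabla w|$. Set $U = |D| (2 + |D|^2)^{-1/2}$. The function $z = (1 - \chi(D)) (U^{-1} \nabla \Re w + i \nabla \Im w)$ solves
$$\partial_t z = i \omega(D) z + (1 - \chi(D)) \big( U^{-1} \nabla \Im F - i \nabla \Re F \big).$$
We cut $z$ into finitely many pieces, for each of which the group velocity stays in a narrow cone around some unit vector $\nu$. At the points $|x| > r$ with $\pm x \cdot \nu \geq 0$, we write the Duhamel formula for this piece from time $\pm T$. If $|y| \leq r/8$ and $s$ lies between $t$ and $\pm T$, then the gradient in $\xi$ of the phase $(x - y) \cdot \xi + (t - s) \omega(\xi)$ has size at least $c (|x| + |t - s| |\xi|)$. Integrating by parts, we find that the ball $B(0, r/8)$ again contributes $O(r^{-2})$.

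For the exterior of this ball, we use the Strichartz estimates of \cite[Theorem 2.1]{GNT}, according to which $e^{i t \omega(D)}$ maps $L^2$ into $L^4_t L^3_x \cap L^2_t L^6_x$. By duality, we obtain
$$\| z(t) \|_{L^2(|x| > r)} \lesssim r^{-2} + n(T) + n(-T) + \| n^2 \|_{L^{4/3}} + \| n^3 \|_{L^2} \lesssim \Xi.$$
The same proof applies to the image of $z$ by any multiplier of order at most $0$. In particular, it controls $(1 - \chi(D)) \nabla w$ and $(1 - \chi(D)) \Delta^{-1} \div \nabla \Re w$.

\emph{Conclusion.} We have $\nabla \Im w = m + O(|w| |\nabla w|)$ and $\nabla \eta = - 2 \nabla \Re w + O(|w| |\nabla w|)$. The operators $\chi(D)$ and $(1 - \chi(D)) \Delta^{-1} \div$ map $L^{3/2}$ into $L^2$, and their kernels decay rapidly. Hence $\chi(D) \nabla w$ and $(1 - \chi(D)) \eta$ are also $O(\Xi + n^2)$ in $L^2(|x| > r)$. This proves \eqref{iter}.
\end{proof}

\section{The acoustic source in the slow variables}
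\label{secSlow}

\subsection{Expansion of the source}

We have $\eta(R) = 1 - \prod_j (1 - \eta_j)$ and
$$G(R) = \sum_j G_j \prod_{l \neq j} (1 - \eta_l) + \sum_{j \neq l} \Big( m_j \otimes m_l + \frac14 \nabla \eta_j \otimes \nabla \eta_l \Big) \prod_{n \neq j, l} (1 - \eta_n).$$
In view of Theorem \ref{known} and Lemma \ref{far}, it follows that
\begin{equation}
\label{expand}
M(\Psi) = \sum_j M_j + \sum_{j \neq l} \big( 4 m_j \otimes m_l + \eta_j \eta_l I \big) - \sum_{j \neq l} \eta_l \big( 4 G_j + 2 \eta_j^2 I \big) + \sum_j L_j + S,
\end{equation}
where $(L_j)_{ab} = 4 \langle \partial_a u_j, \partial_b \eps \rangle + 4 \langle \partial_b u_j, \partial_a \eps \rangle + 2 \eta_j \zeta I_{ab}$, and
\begin{equation}
\label{rest}
|S| \lesssim e + \sum_j \big( \rho_0^{-2} \rho_j^{-2} \sqrt e + \rho_0^{-4} \rho_j^{-4} \big).
\end{equation}

Let $\omega_\lambda(\xi) = \lambda \omega(\xi/\lambda) = |\xi| \sqrt{2 + |\xi|^2/\lambda^2}$. A \emph{test family} is a family
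$$f_\lambda(t, x) = \int h_\lambda(\xi) e^{i (\omega_\lambda(\xi) t - \xi \cdot x)} d\xi,$$
where $h_\lambda(\xi)$ is a smooth function of $(\lambda^{-2}, \xi)$ up to $\lambda^{-2} = 0$, supported in a fixed compact subset of $\R^3 \setminus \{ 0 \}$. All the derivatives of $f_\lambda$ are bounded uniformly in $\lambda$. We denote by $h$ and $f$ the limits as $\lambda \to + \infty$, so that $\partial_t^2 f = 2 \Delta f$.

Fix $\sigma$ with $\max |v_j^\pm| < \sigma < \sqrt2$. On the set $\{ |x| \leq \sigma |t| + 2 \}$, the phase is non-stationary for $|t|$ large. Hence we have on this set
\begin{equation}
\label{devf}
f_\lambda = f + \lambda^{-2} f^\sharp + O(\lambda^{-4}),
\end{equation}
where each of the three terms decays rapidly in $t$, as do its derivatives. Setting $F(t, x) = (D^2 f_\lambda)(t/\lambda, x/\lambda)$, we deduce from Lemma \ref{silent} that
\begin{equation}
\label{Ilambda}
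I_\lambda \equiv \lambda^2 \iint M(\Psi) : F \, dx \, dt = 0.
\end{equation}
For a space-time frequency $k = (\tau, \xi)$, we finally set
$$Q(k) = 2 |\xi|^2 - \tau^2, \qquad \omega_j(k) = \tau - v_j \cdot \xi.$$
The \emph{sound cone} is the set $\{ \tau = \sqrt2 |\xi| > 0 \}$. The linear forms $\omega_j$ are positive on it.

\subsection{The leading order}

\begin{proof}[Proof of Lemma \ref{memory}]
By \eqref{expand}, the function $M(\Psi) - \sum_j M_j$ is integrable on $\R \times \R^3$. Moreover, $\int M_j : F \, dx = O((1 + |t|/\lambda)^{-3})$. Take $h_\lambda = h$ and let $\lambda \to + \infty$ in $\lambda^{-3} I_\lambda = 0$. By dominated convergence,
$$\sum_\pm \sum_j \Big( \int M(u_j^\pm) \Big) : \int_{\pm t > 0} D^2 f(t, v_j^\pm t) \, dt = 0.$$
Since $h$ is arbitrary, Lemma \ref{poho} shows that the rational function
$$\sum_{j = 1}^{K_\pm} \frac{E_j^\pm \tau^2 + (\ga_j^\pm - E_j^\pm) (v_j^\pm \cdot \xi)^2}{\tau - v_j^\pm \cdot \xi}$$
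does not depend on the sign on the sound cone. The same is then true on the irreducible complex cone $\{ Q = 0 \}$. For $0 < |v| < \sqrt2$, the section of this cone by the hyperplane $\tau = v \cdot \xi$ is irreducible and spans the hyperplane. At a generic point of the section, neither $\tau$ nor the denominators associated with other velocities vanish, while a numerator associated with $v$ equals $\ga \tau^2 \neq 0$. Comparing the poles gives the conclusion.
\end{proof}

In particular, the far fields of $u_j^+$ and $u_j^-$ coincide. We denote them by $\varphi_j(t, x)$ and $N_j(t, x)$, after translation by $v_j t$. With $\Box = \partial_t^2 - 2 \Delta$ and $\Dirac_j = \Dirac(x - v_j t)$, they satisfy
\begin{equation}
\label{box}
N_j = - \partial_t \varphi_j, \qquad \Box \varphi_j = \ga_j \partial_t \Dirac_j.
\end{equation}

\subsection{The order of the interactions}

Let $\Pi_j$ be the orthogonal projection onto $v_j^\perp$. A test family is \emph{admissible} if the following conditions hold for any $j$.
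\begin{itemize}
\item[(a)] The functions $f$ and $f^\sharp$ vanish at the origin, with their space-time derivatives of order at most $5$.
\item[(b)] We have $D^2 f(t, v_j t) = g_j(t) \Pi_j$ for some scalar function $g_j$, and $D^3 f(t, v_j t) = 0$.
\item[(c)] For $2 \leq k \leq 5$, the integrals of $D^k f(t, v_j t)$ and $D^k f^\sharp(t, v_j t)$ over each half-line $\pm t > 0$ vanish.
\end{itemize}
It is \emph{flat} if $f$ and $f^\sharp$ vanish on all the lines $x = v_j t$, with their derivatives of order at most $5$. A flat family is admissible, with $g_j = 0$. We set $\ell_j(t) = \int L_j : \Pi_j \, dx$ and
\begin{equation}
\label{defB}
B_{jl} = \int_\R \Big( \int_{\R^3} 8 D^2 f (\nabla \varphi_j, \nabla \varphi_l) + \partial_t^2 f \, N_j N_l \Big) dt.
\end{equation}
For $t \neq 0$, the inner integral makes sense as a duality, since the singular supports are disjoint. The convergence in $t$ is part of the next proof.

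\begin{prop}
\label{limit}
Consider an admissible family. Assume either that it is flat, or that $\delta = o(t^{-2})$. Then, as $\lambda \to + \infty$,
$$\sum_j \lambda^2 \int g_j \Big( \frac{t}{\lambda} \Big) \ell_j(t) \, dt + \sum_{j \neq l} \int (4 E_j - 8 P_j) g_j(t) N_l(t, v_j t) \, dt + \sum_{j < l} B_{jl} \to 0.$$
\end{prop}

\begin{proof}
We insert \eqref{expand} into \eqref{Ilambda}. Let $\mu_j = \min(1, \rho_j/\lambda)$ for $0 \leq j \leq K$. By (a), (b), \eqref{devf} and the Taylor formula,
\begin{equation}
\label{boundF}
|F| \lesssim \mu_0^4, \qquad |F - g_j(t/\lambda) \Pi_j| \lesssim \mu_0^2 \mu_j^2, \qquad \lambda |\nabla F| \lesssim \mu_0^2 \mu_j.
\end{equation}

\emph{Step 1. The terms $L_j$ and $S$.} By \eqref{rate} and Lemma \ref{exterior},
$$\beta(t) \equiv \| \mu_0^2 \sqrt e \|_{L^2} \lesssim \min \big( \lambda^{-3/2}, |t|^{-\gamma} \big).$$
Since $\gamma > \frac32$, we have $\int \beta = o(\lambda^{-1/2})$ and $\int \beta^2 = o(\lambda^{-2})$. In view of \eqref{rest}, the contribution of $S$ is bounded by a multiple of
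$$\lambda^2 \int \beta^2 + \int \beta + \lambda^2 \int \min(\lambda^{-4}, t^{-4}) \, dt = o(1).$$
In the contribution of $L_j$, we replace $F$ by $g_j(t/\lambda) \Pi_j$. Since $\| \rho_j^{-3} \mu_j^2 \|_{L^2} \lesssim \lambda^{-3/2}$, the error is $O(\lambda^{1/2} \int \beta) = o(1)$. We obtain the first sum in the statement.

\emph{Step 2. The terms $M_j$.} We first replace $x_j(t)$ by $v_j t$. Where $\rho_j \leq c (\lambda + |t|)$, with $c$ small, the last bound in \eqref{boundF} gains any negative power of $1 + |t|/\lambda$. Since $M_j = O(\rho_j^{-6})$, the error is at most
$$C \lambda^{-2} \int |z_j(t)| \, (t^2 + \ln \lambda) (1 + |t|/\lambda)^{-3} dt.$$
It tends to $0$ when $z_j = o(1/t)$. For a flat family, we have $\lambda |\nabla F| \lesssim \mu_j^3$, the term $t^2$ is absent, and it suffices that $z_j$ is bounded. We are left with
$$\sum_\pm \int \lambda^6 M(u_j^\pm)(\lambda y) : H_\lambda^\pm(y) \, dy, \qquad H_\lambda^\pm(y) = \int_{\pm t > 0} D^2 f_\lambda(t, v_j t + y) \, dt.$$
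Since $\omega_\lambda - v_j \cdot \xi$ does not vanish on the support of $h_\lambda$, the functions $H_\lambda^\pm$ are uniformly bounded, and $H_\lambda^+ + H_\lambda^- = 0$. By (c), they are $O(|y|^4 + \lambda^{-4})$. The integrand is therefore dominated by $C \min(|y|^{-2}, |y|^{-6})$. By Lemmas \ref{far} and \ref{memory}, the functions $\lambda^6 M(u_j^\pm)(\lambda y)$ have the same pointwise limit, so that the sum tends to $0$.

\emph{Step 3. The cubic terms.} Consider $\eta_l (4 G_j + 2 \eta_j^2 I)$. Where $\rho_l \leq \rho_j$, it is $O(\rho_0^{-4} \rho_l^{-4})$, hence negligible as in Step 1. Elsewhere, $\lambda^3 |\eta_l F| \lesssim (1 + |t|/\lambda)^{-3}$. By dominated convergence, the limit is the integral of $g_j(t) N_l(t, v_j t)$ times
$$- \int \big( 4 G_j + 2 \eta_j^2 I \big) : \Pi_j = - 8 (E_j - P_j) - 16 V_j = - 8 P_j.$$

\emph{Step 4. The quadratic terms.} In the slow variables, the pair $\{ j, l \}$ contributes
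$$\int_\R \Big( \int_{\R^3} 8 D^2 f_\lambda (m_j^\lambda, m_l^\lambda) + 2 \Delta f_\lambda \, \eta_j^\lambda \eta_l^\lambda \Big) dt,$$
where the rescaled profiles are centred at $x_j(\lambda t)/\lambda$ and $x_l(\lambda t)/\lambda$. We claim that the inner integral is $O(\min(1, |t|^{-3}))$. For $|t| \lesssim 1/\lambda$, this follows from \eqref{boundF} and the decay of the profiles. For other times, we apply Lemma \ref{far} iii) in balls of radius $c |t|$ around the two centres, where we obtain $O(|t|^{-3} \min(1, t^4))$. Outside these balls, the integrand is $O \big( (|t| + |x|)^{-6} \min(1, |t| + |x|)^4 \big)$. This proves the claim.

We may thus pass to the limit by Lemma \ref{far} ii). The masses $p_j \Dirac_j$ do not contribute, since $\Pi_j p_j = 0$. The masses $E_j \Dirac_j$ give $4 E_j g_j N_l$, and what remains is $B_{jl}$.
\end{proof}

\section{Properties of the kernels $\boR_{jl}$}
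\label{secKer}

Fix $j \neq l$, and let $Z = \ker \omega_j \cap \ker \omega_l \subset \R^4$. The form $Q$ has signature $(3,1)$, and it is positive definite on $\ker \omega_j$ and on $\ker \omega_l$. We decompose any frequency as
$$k = k_Z + \omega_l(k) \mathbf e + \omega_j(k) \mathbf e',$$
where $k_Z \in Z$, and $(\mathbf e, \mathbf e')$ is a basis of the $Q$-orthogonal $Z^\perp$ of $Z$. Both $Q(\mathbf e)$ and $Q(\mathbf e')$ are positive. The plane $Z^\perp$ contains vectors with $Q < 0$, and these satisfy $\omega_j \omega_l > 0$. Hence $s \mapsto Q(s \mathbf e + \mathbf e')$ has two roots $\nu_+ > \nu_- > 0$. For $0 < \alpha < 1$, we have accordingly
\begin{equation}
\label{Delta}
\Delta_\alpha \equiv Q \big( (1 - \alpha) \omega_l \mathbf e - \alpha \omega_j \mathbf e' \big) = Q(\mathbf e) \prod_\pm \big( (1 - \alpha) \omega_l + \nu_\pm \alpha \omega_j \big).
\end{equation}

\begin{lemma}
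\label{kernel}
For any admissible family,
\begin{equation}
\label{formB}
B_{jl} = - 3 \int \tau^2 \boR_{jl}(k) h(\xi) \, d\xi + T_{jl} + T_{lj},
\end{equation}
where $k = (\tau, \xi)$ lies on the sound cone, and
\begin{align}
\label{defT}
T_{jl} & = - \ga_j \int_\R \Big( \partial_t \big( 2 \nabla f \cdot \nabla \varphi_l + \partial_t^2 f \, \varphi_l + \partial_t f \, \partial_t \varphi_l \big) \Big)(t, v_j t) \, dt,\\
\label{defR}
\boR_{jl} & = C_{jl} \int_0^1 \Big( \frac{q_0}{\Delta_\alpha} - q_1 \ln \Delta_\alpha + q_2 \Delta_\alpha \ln \Delta_\alpha \Big) d\alpha.
\end{align}
Here $C_{jl} > 0$, the functions $q_0$, $q_1$, $q_2$ are polynomials in $(\alpha, k)$, and, viewing $\tau$ as a linear form,
$$q_0 = \tau \big( \omega_l \mathbf e + \alpha k_Z \big)^2 \, \tau \big( \omega_j \mathbf e' + (1 - \alpha) k_Z \big)^2.$$
If $v_j$ and $v_l$ are parallel, then the integral in \eqref{formB} vanishes.
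\end{lemma}

\begin{proof}
We regularize $\varphi_j$ by multiplying its Fourier transform in $x$ by $e^{- \kappa Q_{v_j}}$, and we do the same for $\varphi_l$. Call $\phi$ and $\psi$ the resulting functions. Their first derivatives obey the bounds of Lemma \ref{far}, with $\lambda = \kappa^{-1/2}$. As in Step 4 above, $B_{jl}$ is therefore the limit as $\kappa \to 0$ of its regularization.

Set $\mathcal L \psi = 2 \nabla f \cdot \nabla \psi + \partial_t^2 f \, \psi + \partial_t f \, \partial_t \psi$. Since $\Box f = 0$, integrations by parts give
\begin{equation}
\label{null}
\iint 8 D^2 f (\nabla \phi, \nabla \psi) + \partial_t^2 f \, \partial_t \phi \, \partial_t \psi = \iint 3 \, \partial_t^2 f \, \partial_t \phi \, \partial_t \psi + \Box \phi \, \mathcal L \psi + \Box \psi \, \mathcal L \phi.
\end{equation}
There are no boundary terms, because $\phi = O(\rho_j^{-2})$ and $\psi = O(\rho_l^{-2})$. The identity is most easily checked on symbols. If $k = k' + k''$ and $Q(k) = 0$, then $2 \xi \cdot \xi' - \tau \tau' = \tau \tau'' - 2 \xi \cdot \xi'' = \frac12 (Q(k') - Q(k''))$, whence
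$$8 (\xi \cdot \xi') (\xi \cdot \xi'') = 2 \tau^2 \tau' \tau'' + Q(k') (2 \xi \cdot \xi'' - \tau \tau') + Q(k'') (2 \xi \cdot \xi' - \tau \tau'').$$
By \eqref{box} and (a), the last two terms in \eqref{null} tend to $T_{jl}$ and $T_{lj}$.

The first term is $- 3 \int \tau^2 \boR^\kappa h$, where $\boR^\kappa$ is the space-time Fourier transform of $\partial_t \phi \, \partial_t \psi$. Up to a positive factor,
$$\boR^\kappa(k) = \int_\kappa^\infty \int_\kappa^\infty \int_Z \tau(k')^2 \tau(k'')^2 e^{- s' Q(k') - s'' Q(k'')} \, dy \, ds' ds'', \quad k' = \omega_l \mathbf e + y, \quad k'' = k - k'.$$
We introduce Feynman parameters by $s' = (1 - \alpha) s$ and $s'' = \alpha s$. When $Q(k) = 0$, we have
$$(1 - \alpha) Q(k') + \alpha Q(k'') = Q(y - \alpha k_Z) + \Delta_\alpha.$$
The integral in $y$ is Gaussian, and we obtain
$$\boR^\kappa = C_{jl} \int_0^1 \int_{\kappa_\alpha}^\infty \Big( q_0 + \frac{q_1}{s} + \frac{q_2}{s^2} \Big) e^{- s \Delta_\alpha} \, ds \, d\alpha, \qquad \kappa_\alpha = \frac{\kappa}{\min(\alpha, 1 - \alpha)},$$
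with $q_r$ of degree $4 - 2 r$ in $k$. On the support of $h$, the integral in $s$ is the sum of the integrand of \eqref{defR}, a polynomial in $k$ of degree at most $2$ depending on $\kappa_\alpha$, and an error $O(\sqrt{\kappa_\alpha})$. By (a), the function $h$ is orthogonal to the polynomials in $k$ of degree at most $5$. Letting $\kappa \to 0$ gives \eqref{formB}.

If $v_j$ and $v_l$ are parallel, then $\tau$ vanishes on $Z$. Hence $q_1 = q_2 = 0$, and $q_0$ is a multiple of $\omega_j^2 \omega_l^2$. By \eqref{Delta} and the change of variable $\alpha/(1 - \alpha)$, the integral $\int_0^1 d\alpha/\Delta_\alpha$ is a multiple of $1/(\omega_j \omega_l)$. Thus $\boR_{jl}$ is a quadratic polynomial, and we conclude by (a).
\end{proof}

\section{Non-parallel velocities}
\label{secObl}

\begin{proof}[Proof of Proposition \ref{oblique}]
We argue by contradiction, and we set $\boR = \sum_{j < l} \boR_{jl}$.

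\emph{Step 1. A differential equation for $\boR$.} Let $X_j$ be the generator of the rotations around the axis $\R v_j$, and let
$$D_j = \prod_{n = - n_j}^{n_j} (X_j - i n).$$
This operator annihilates the polynomials of degree at most $n_j$ in the variables transverse to the axis. It thus maps any smooth function to a function whose derivatives of order at most $n_j$ vanish on the axis. We choose the integers so that $n_j \geq 5 + \sum_{l > j} (2 n_l + 1)$, and we take $h_\lambda = D_K \cdots D_1 h_0$, with $h_0 \in C_c^\infty(\R^3 \setminus \{ 0 \})$. The map $h_\lambda \mapsto f_\lambda$ commutes with rotations, so that this family is flat. Proposition \ref{limit} and Lemma \ref{kernel} reduce to $\int \tau^2 \boR \, D_K \cdots D_1 h_0 = 0$. Since $h_0$ is arbitrary and $X_j \tau = 0$,
\begin{equation}
\label{ode}
D_1 \cdots D_K \boR = 0 \quad \text{on the sound cone}.
\end{equation}

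\emph{Step 2. Analytic continuation.} Let $\mathcal C = \{ k \in \C^4 \setminus \{ 0 \} : Q(k) = 0 \}$. The $X_j$ extend to holomorphic vector fields on $\mathcal C$. By \eqref{Delta} and \eqref{defR}, the function $\boR$ extends holomorphically to
$$\Omega = \{ k \in \mathcal C : \Re \omega_j(k) > 0 \text{ for any } j \}.$$
Identity \eqref{ode} persists in the component of $\Omega$ which contains the sound cone.

The convex hull of the velocities is not contained in a line through the origin. It therefore has an edge, say $[v_1, v_2]$, whose line avoids the origin. Let $\mathcal J$ be the set of indices such that $v_j \in [v_1, v_2]$, and let $Z = \ker \omega_1 \cap \ker \omega_2$. A plane supporting the hull along this edge provides $k_R \in Z$ such that $Q(k_R) = 1$ and $\omega_j(k_R) > 0$ for $j \notin \mathcal J$. We complete it into a $Q$-orthonormal basis $(k_R, k_I)$ of $Z$. We also pick $k_T \in Z^\perp$ with $Q(k_T) = -1$ and $\tau(k_T) > 0$, so that all the numbers $\omega_j(k_T)$ are positive. The path
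$$k(s) = s k_T + k_R + i \sqrt{1 - s^2} \, k_I, \qquad 0 < s \leq 1,$$
lies in $\Omega$. It starts from the sound cone at $s = 1$, and tends to $k_* = k_R + i k_I$ as $s \to 0$.

We have $\tau(k_*) \neq 0$. Otherwise, $\tau$ would be a combination of $\omega_1$ and $\omega_2$, and the line through $v_1$ and $v_2$ would contain the origin. The tangent space to $\mathcal C$ at $k_*$ is spanned by $Z^\perp$ and $k_*$, so that $(\omega_1, \omega_2, \tau)$ are local coordinates there. In these coordinates, $\Omega$ is given by $\Re \omega_1 > 0$ and $\Re \omega_2 > 0$. Hence \eqref{ode} holds at all the points of $\Omega$ close to $k_*$.

\emph{Step 3. Blow-up at $k_*$.} Set $(\omega_1, \omega_2) = \epsilon (z_1, z_2)$, and let $\epsilon \to 0^+$. If $j$ or $l$ is not in $\mathcal J$, then $|\Delta_\alpha|$ is bounded from below by a multiple of $(\epsilon + \min(\alpha, 1 - \alpha))^2$, so that $\boR_{jl} = O(1/\epsilon)$. If both are in $\mathcal J$, then $\omega_j$ and $\omega_l$ are convex combinations of $\omega_1$ and $\omega_2$, and $q_0 \to \alpha^2 (1 - \alpha)^2 \tau^4$. Therefore,
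$$\epsilon^2 \boR \to \tau^4 H(z), \qquad H(z) = \sum_{j < l \text{ in } \mathcal J} C_{jl} \int_0^1 \frac{\alpha^2 (1 - \alpha)^2}{\Delta_\alpha(z)} \, d\alpha,$$
locally uniformly for $\Re z_1 > 0$, $\Re z_2 > 0$ and $\tau$ close to $\tau(k_*)$. By the Cauchy formula, the derivatives converge as well.

The vector field $\epsilon X_j$ tends to $\tau \, b_j \cdot \partial_z$ for some $b_j \in \C^2$. The projection $k \mapsto \xi$ is injective on $Z$, so that $\xi(k_*)$ is not a multiple of a real vector. Hence $v_j \times \xi(k_*) \neq 0$, that is, $X_j$ does not vanish at $k_*$. This shows that $b_j \neq 0$. Passing to the limit in \eqref{ode}, we are led to
\begin{equation}
\label{limode}
\prod_j (b_j \cdot \partial_z)^{2 n_j + 1} H = 0.
\end{equation}

By \eqref{Delta}, $\Delta_\alpha(z)$ is the product of two independent linear forms with non-negative coefficients. Its inverse is thus the Laplace transform of a positive multiple of the indicator function of a sector of $\R_+^2$. Consequently, $H$ is the Laplace transform of a non-negative function on $\R_+^2$ which is not zero almost everywhere. By \eqref{limode} and the injectivity of the Laplace transform, the product of this function with a non-zero polynomial vanishes almost everywhere. This is absurd.
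\end{proof}

\section{Parallel velocities}
\label{secPar}

We now assume that $\delta = o(t^{-2})$, and that $v_j = c_j e_1$ for any $j$. We fix an index $j$, and we drop it from $u_j$, $\eta_j$, $W_j$, $c_j$, $\ga_j$, $E_j$, $P_j$ and $V_j$. The momentum of $u$ is written $p e_1$, so that $P = c p$. We also abbreviate $N_l(t, v_j t)$ to $N_l(t)$. By \eqref{axis},
\begin{equation}
\label{Nl}
N_l(t) = - \frac{\ga_l c_l^2}{4 \pi |c_{jl}|^3 |t|^3}.
\end{equation}

\subsection{Deformation of the cores}

\begin{lemma}
\label{response}
For $|t|$ large, there is a function $\vartheta(t) = o(t^{-2})$ such that
$$\ell_j(t) = 4 \sum_{l \neq j} \Big( V + \frac{c}{c_{jl}} \Big( E + V + p \frac{2 - c_l^2}{c_l} \Big) \Big) N_l(t) + 4 \vartheta'(t) + o(|t|^{-3}).$$
\end{lemma}

\begin{proof}
We work in the variable $y = x - x_j(t)$, and we set
$$\gp = \int \langle i \partial_1 u, \eps \rangle, \qquad \vartheta = \int \langle i \eps, y_1 \partial_1 u \rangle, \qquad X = \int \langle \partial_1 u, \partial_1 \eps \rangle.$$
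Since $\rho_j^{-3} \in L^{6/5}$, we have $\gp = O(\delta)$. The same is true of $\vartheta$. Indeed, $\Re (y_1 \partial_1 u) = O(\rho_j^{-3})$, while $\Im (y_1 \partial_1 u) = O(\rho_j^{-2})$ multiplies
$$\Re \eps = - \tfrac12 \zeta - \langle R - 1, \eps \rangle - \tfrac12 |\eps|^2.$$
The first two terms are $O(\delta)$ in $L^2$, and the last one is handled by the Hardy inequality.

\emph{Step 1. The linear terms.} We test \eqref{eqeps} with $\Lambda = \partial_1 u$ and with $\Lambda = y_1 \partial_1 u$. This is justified by a cut-off at infinity, since $\Lambda = O(\rho_j^{-2})$ and $\nabla \Lambda = O(\rho_j^{-3})$. For $l \neq j$, we have
$$\| \rho_j^{-2} \rho_l^{-3} \|_{L^{6/5}} + \| \rho_j^{-3} \rho_l^{-2} \|_{L^{6/5}} + \| \rho_j^{-2} \rho_l^{-2} \|_{L^2} \lesssim t^{-2}.$$
In view of \eqref{modul}, replacing $x_j'$, $\eta(R)$ and $\Psi$ by $c e_1$, $\eta$ and $u$ in the terms which contain $\eps$ or $\zeta$ therefore costs $o(t^{-4})$. Since $\zeta + 2 \langle u, \eps \rangle = - 2 \langle R - u, \eps \rangle - |\eps|^2$, we similarly have
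\begin{equation}
\label{zeta}
\int \rho_j^{-3} \big| \zeta + 2 \langle u, \eps \rangle \big| = o(t^{-4}).
\end{equation}
The operator $\mathcal A = i c \partial_1 + \Delta + \eta$ is symmetric, and \eqref{TW} gives
$$\mathcal A \partial_1 u = - \partial_1 \eta \, u, \qquad \mathcal A (y_1 \partial_1 u) = - y_1 \partial_1 \eta \, u + i c \partial_1 u + 2 \partial_1^2 u.$$
By \eqref{zeta}, the terms containing $\partial_1 \eta$ cancel $\int \zeta \langle u, \Lambda \rangle$ up to $o(t^{-4})$.

In the modulation term of \eqref{eqeps}, the $j$-th wave contributes $o(t^{-4})$, because $\int J_{a1} = \int y_1 J_{a1} = 0$ by Lemma \ref{poho}. The other waves contribute $o(|t|^{-5} \ln |t|)$ for the first choice of $\Lambda$, and $o(t^{-4} \ln |t|)$ for the second. Hence,
\begin{equation}
\label{laws}
- \gp' = \int \langle \boI, \partial_1 u \rangle + o(t^{-4}), \qquad \vartheta' = c \gp - 2 X + \int \langle \boI, y_1 \partial_1 u \rangle + o(|t|^{-3}).
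\end{equation}

\emph{Step 2. The interaction terms.} Let $c_0 > 0$ be small. Since $\| \boI \|_{L^1} \lesssim |t|^{-3} \ln |t|$, the region $|y| \geq c_0 |t|$ contributes $O(|t|^{-5} \ln |t|)$ to both integrals. In the complementary region,
$$\boI = \sum_{l \neq j} \Big( (2 i m_l - \nabla \eta_l) \cdot \nabla u - \eta_l \, \eta \, u \Big) + O \big( |t|^{-5} \rho_j^{-3} + t^{-6} \big).$$
We expand $m_l$ and $\eta_l$ at $y = 0$. Lemmas \ref{poho} and \ref{far} give
\begin{align*}
\int \langle \boI, \partial_1 u \rangle & = \sum_{l \neq j} \big( 2 p \Delta_\perp \varphi_l - (E + V) \partial_1 N_l \big)(t, v_j t) + o(t^{-4}),\\
\int \langle \boI, y_1 \partial_1 u \rangle & = - V \sum_{l \neq j} N_l(t) + o(|t|^{-3}).
\end{align*}
By \eqref{box}, we have $2 c_l \Delta_\perp \varphi_l = - (2 - c_l^2) \partial_1 N_l$ at the point $(t, v_j t)$, where moreover $c_{jl} \partial_1 N_l = \frac{d}{dt} N_l(t)$. Integrating the first identity in \eqref{laws} from $\pm \infty$, we obtain
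\begin{equation}
\label{dp}
\gp = \sum_{l \neq j} \frac{1}{c_{jl}} \Big( E + V + p \frac{2 - c_l^2}{c_l} \Big) N_l(t) + o(|t|^{-3}).
\end{equation}

\emph{Step 3. Conclusion.} We multiply \eqref{TW} by $\eps$ and use \eqref{zeta}. This yields
$$\ell_j = 8 \int \langle \nabla_\perp u, \nabla_\perp \eps \rangle + 4 \int \eta \zeta = 8 (c \gp - X) + o(t^{-4}).$$
It remains to eliminate $X$ by \eqref{laws}, and to insert \eqref{dp}.
\end{proof}

\subsection{Proofs of Proposition \ref{balance} and Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{balance}]
We first construct a test family which behaves like a cylindrical wave along the $j$-th trajectory, and is flat along the other ones. Let
$$\Theta(t, x_1) = \int \widehat \Theta(\tau, \xi_1) e^{i (\tau t - \xi_1 x_1)} \, d\tau \, d\xi_1,$$
where $\widehat \Theta \geq 0$ is smooth, non-zero, and compactly supported in $\{ \tau > \sqrt2 |\xi_1| \}$. By Hermite interpolation, there is a homogeneous polynomial $q(t, x_1)$ of degree $n = 8 K$ such that $q(1, \cdot) - 1$ vanishes to order $8$ at $c_j$, and $q(1, \cdot)$ vanishes to order $8$ at the other speeds $c_l$. We set
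$$A(t, x_1) = q(t, x_1) \sum_{r = 0}^7 \frac{(c t - x_1)^r}{r!} \partial_1^r \Theta(t, x_1), \qquad A_0(t) = t^n \Theta(t, c t).$$
By the Taylor formula,
\begin{equation}
\label{jets}
A = A_0(t) + O(|x_1 - c t|^8), \quad \text{and} \quad A = O(|x_1 - c_l t|^8) \text{ for } l \neq j.
\end{equation}
The Fourier transform $\widehat A$ is smooth and supported in the support of $\widehat \Theta$. Let $f_\lambda$ be the axisymmetric wave whose trace on the axis is $A$, namely
$$f_\lambda = \int \widehat A(\tau, \xi_1) J_0(\varrho_\lambda |x_\perp|) e^{i (\tau t - \xi_1 x_1)} \, d\tau \, d\xi_1,$$
where $J_0$ is the Bessel function, and
$$\varrho_\lambda^2 = \lambda^2 \Big( \sqrt{1 + \tau^2/\lambda^2} - 1 \Big) - \xi_1^2 = \frac{\tau^2}{2} - \xi_1^2 - \frac{\tau^4}{8 \lambda^2} + O(\lambda^{-4}).$$
Taking $|\xi_\perp| = \varrho_\lambda$ as a new variable instead of $\tau$, we see that this is a test family.

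On the axis, a derivative of order $k$ of $f$ is a combination of derivatives of order $k$ of $A$. For $f^\sharp$, the order is $k + 2$. Since $A$ vanishes to order $n \geq 8$ at the origin, (a) holds. By \eqref{jets}, the family is flat along the trajectories $l \neq j$. Along the $j$-th one, the derivatives in (c) are multiples of $A_0^{(k)}$, with $2 \leq k \leq 7$, so that their integrals on half-lines vanish. Finally, (b) holds with $g_j = A_0''/4$, because $\Delta_\perp f = \frac12 \partial_t^2 f - \partial_1^2 f$. The family is therefore admissible.

By Lemma \ref{kernel}, the sum of the terms $B$ in Proposition \ref{limit} reduces to $\sum_{l \neq j} T_{jl}$. Set $\psi(t) = \varphi_l(t, v_j t)$ and $\beta = - c_l/c_{jl}$. Along the $j$-th trajectory, we have $\nabla f = \partial_t \nabla f = 0$, as well as $\partial_t \varphi_l = \beta \psi'$, $\partial_t^2 \varphi_l = \beta^2 \psi''$ and $c_l \psi' = c_{jl} N_l$. Hence,
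$$T_{jl} = - \ga \int \big( A_0''' \psi + 2 \beta A_0'' \psi' + \beta^2 A_0' \psi'' \big) = \ga (1 - \beta)^2 \int A_0'' \psi' = \frac{4 \ga c^2}{c_l c_{jl}} \int g_j N_l.$$

We now insert Lemma \ref{response} into Proposition \ref{limit}. The function $g_j$ belongs to the Schwartz class and is $O(t^6)$ at the origin. Bounded times, the remainder $o(|t|^{-3})$, and the term $\vartheta'$ after an integration by parts, thus contribute $o(1)$. In the limit, $g_j N_l$ is integrated against
$$4 V + \frac{4 c}{c_{jl}} \Big( E + V + p \frac{2 - c_l^2}{c_l} \Big) + 4 E - 8 P + \frac{4 \ga c^2}{c_l c_{jl}} = \frac{2 \big( 3 \ga c^2 - E c_{jl}^2 \big)}{c_l c_{jl}},$$
where we have used $V = P - E/2$ and $\ga c^2 = E c^2 + 4 P$. In view of \eqref{Nl}, we arrive at
\begin{equation}
\label{twosides}
\sum_\pm \Big( \int_{\pm t > 0} \frac{g_j(t)}{|t|^3} dt \Big) \sum_{l \neq j} \frac{\ga_l c_l \big( 3 \ga c^2 - E(u_j^\pm) c_{jl}^2 \big)}{c_{jl} |c_{jl}|^3} = 0.
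\end{equation}
After two integrations by parts, the integrals in time are equal to $\pm 3 \int_{\pm t > 0} t^{n - 5} \Theta(t, c t) \, dt$. Both are the same non-zero multiple of $\int \widehat \Theta \, (\tau - c \xi_1)^{4 - n} > 0$. Identity \eqref{twosides} is then exactly \eqref{eqbalance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{memory} and Proposition \ref{oblique}, we have $K_+ = K_- = K$, and we may assume after a rotation that $v_j = c_j e_1$ for any $j$. We multiply \eqref{eqbalance} by $\ga_j$ and sum over $j$. Grouping the terms by pairs, we obtain
\begin{equation}
\label{final}
\sum_{j < l} \frac{\ga_j \ga_l}{|c_{jl}|^3} \Big( 3 + c_{jl} (\theta_j c_l - \theta_l c_j) \Big) = 0.
\end{equation}
By Lemma \ref{poho}, any travelling wave of speed $c$ satisfies $\ga c^2 = E c^2 + 4 P > (2 + c^2) E$. Hence $0 < \theta_j < 1/(2 + c_j^2)$. With $r = |c_j|$ and $s = |c_l|$, this gives
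$$\big| c_{jl} (\theta_j c_l - \theta_l c_j) \big| \leq (r + s) \Big( \frac{s}{2 + r^2} + \frac{r}{2 + s^2} \Big) \leq \frac{(r + s)^2}{r^2 + s^2} \leq 2,$$
where the second inequality holds because $r$ and $s$ are less than $\sqrt2$. Every term in \eqref{final} is therefore positive. The sum must be empty, which means that $K \leq 1$.
\end{proof}

\end{document}
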